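\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator\ds{ds}
\DeclareMathOperator\sv{sv}
\DeclareMathOperator\ud{ud}
\DeclareMathOperator\du{du}
\DeclareMathOperator\sw{sw}
\DeclareMathOperator\st{st}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\CT{CT}
\DeclareMathOperator\sgn{sgn}
\newcommand\W{\mathcal W}
\newcommand\E{\mathbb E}
\newcommand\lb{\bar\ell}
\newcommand\br[2]{\langle #1\mid #2\rangle}

\begin{document}

\title{The degree of symmetry of watermelons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elizalde enumerated grand Dyck paths by their numbers of symmetric steps and symmetric vertices, and found Rayleigh limit laws. We extend these results to watermelons, that is, families of $k$ non-intersecting paths, for every $k$, with and without a wall. For a two-parameter family of weights we obtain exact formulas: a coefficient of a product without the wall, and a $k\times k$ determinant with it. The family records the number of symmetric vertices for every $k$, and both statistics jointly for $k=1$. We deduce that the degree of symmetry, divided by the square root of the semilength, converges to a sum of singular values of a Gaussian matrix. For Dyck paths this is a Maxwell law. The generating functions of our family are D-finite, and we prove that for $k\ge2$ this fails when the relation between the weights is removed.
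\end{abstract}

\section{Introduction}

The degree of symmetry of a lattice path, introduced by Elizalde~\cite{Eli}, is the number of steps in its left half whose mirror image lies in its right half. For grand Dyck paths, with $s$ marking this statistic and $z$ the semilength, he obtained the generating function
\begin{equation}\label{eq:Eli}
\frac{1}{2(1-s)z+\sqrt{1-4z}}
\end{equation}
and a Rayleigh limit law, together with analogous results for symmetric vertices. For Dyck paths he derived functional equations, and he asked for their solution. He also asked for the distribution of the degree of symmetry on tuples of non-crossing paths \cite[Sec.~8]{Eli}. Here we treat any number of paths, of either kind.

A {\em $k$-watermelon} of semilength $n$ is a tuple $W=(W_1,\dots,W_k)$ of vertex-disjoint paths with steps $U=(1,1)$ and $D=(1,-1)$, where $W_i$ goes from $(0,2i-2)$ to $(2n,2i-2)$. Let $\W_n$ be the set of these tuples, with $k$ fixed throughout. Let $\W_n^+$ be the subset of watermelons {\em with a wall}, whose heights are all nonnegative. For $k=1$ these are the grand Dyck paths and the Dyck paths.

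Fold $W$ along the line $x=n$. For $0\le t\le n$, let $L_i(t)$ and $R_i(t)$ be the heights of $W_i$ at $x=n-t$ and $x=n+t$. Thus {\em time} $t$ runs from the midpoints to the endpoints. A {\em symmetric vertex} is a point with $t<n$ that lies on some $L_i$ and on some $R_j$. Let $\sv(W)$ be the number of such points. We write
$$\sv(W)=\ds(W)+\ud(W)+\du(W),$$
according to whether the two steps leaving the point coincide, or $L_i$ goes up and $R_j$ goes down, or $L_i$ goes down and $R_j$ goes up. The {\em degree of symmetry} $\ds(W)$ is then the number of steps in the left half of $W$ whose mirror image is a step of $W$. For example, if $k=2$ and both paths are $DUUD$, then $\ds=0$, $\ud=1$ and $\du=2$. For $k=1$, the statistics $\ds$ and $\sv$ agree with those in~\cite{Eli}. Let
$$Z_n=\sum_{W\in\W_n}a^{\ds(W)}b^{\ud(W)}c^{\du(W)},$$
and let $Z_n^+$ be the same sum over $\W_n^+$. We evaluate both sums whenever
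\begin{equation}\label{eq:cond}
(a-1)^2=(b-1)(c-1).
\end{equation}
The choice $a=b=c=v$ gives the distribution of $\sv$. When $k=1$, the condition loses no information. Indeed, exchanging $L_1$ and $R_1$ between consecutive common points shows that the sums depend only on $a$ and $b+c$, and these two quantities are arbitrary under~\eqref{eq:cond}.

The closest earlier work outside~\cite{Eli} concerns contacts between paths. Roitner~\cite{Roi} counts contacts between two paths, and Tabbara, Owczarek and Rechnitzer~\cite{TOR} solve a model of two interacting paths near a wall. For $a=b=c\ge1$, the sum $Z_n$ is the mean partition function of $k$ polymers in a mirror-symmetric random environment. Bisi, O'Connell and Zygouras~\cite{BOZ} relate such environments, for log-gamma weights and no wall, to a Whittaker measure, and their result suggested the shape of our first formula. De Luca and Le Doussal~\cite{DL} study moments for non-crossing polymers by the nested Bethe ansatz, and Corwin and Nica~\cite{CN} bound the overlap of two families of non-intersecting walks.

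Section~\ref{sec:prelim} sets up the tools. The formulas for $Z_n$ and $Z_n^+$ are proved in Sections~\ref{sec:free} and~\ref{sec:wall}. In Section~\ref{sec:limit} we find the limit laws of $\sv$ and of $\ds$ for every $k$, including the version of $\ds$ for paths drawn with common endpoints. Section~\ref{sec:nature} shows that the generating functions are D-finite under~\eqref{eq:cond}, but not for unrestricted weights when $k\ge2$. We do not obtain an exact formula for $\ds$ alone when $k\ge2$; see Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Section~\ref{sec:stars} collects estimates for Sections~\ref{sec:limit} and~\ref{sec:nature}. The rest of this section prepares the exact formulas. We write $\Delta(x)=\prod_{i<j}(x_i-x_j)$, $\CT$ for the constant term, and $\Alt$ for the signed sum over all permutations of a set of variables. Each integral $\oint$ includes a factor $1/2\pi i$ for each variable.

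\subsection{Paths with one end free}\label{sec:stars}

Let $\st_m(h)$ count the tuples of vertex-disjoint paths from the points $(0,2i-2)$ to the points $(m,h_i)$, where $h_1<\dots<h_k$, with or without the wall. The product formulas in \cite[Secs.~2 and~4]{KGV} have the form
\begin{equation}\label{eq:stars}
\st_m(h)=\rho(m)\,V(h)\prod_{i=1}^k\binom{m+k-1+\delta}{(m+h_i)/2+\delta}.
\end{equation}
Without the wall, $\delta=0$ and $V(h)=\prod_{i<j}(h_j-h_i)$. With the wall, $\delta=k$ and $V(h)=\prod_i(h_i+1)\prod_{i<j}(h_j-h_i)(h_i+h_j+2)$. In both cases $\rho\in\mathbb Q(m)$ has degree $-d$, where $d=\deg V$. By Stirling's formula, the number of watermelons is asymptotic to a positive rational multiple of
\begin{equation}\label{eq:count}
\pi^{-k/2}\,4^{kn}\,n^{-d-k/2}.
\end{equation}
For a uniformly random watermelon, the probability that $L(n-m)=h$ is $\st_m(h)\st_{2n-m}(h)$ divided by this number. Hence there is a constant $C$ such that, for $1\le m\le n$,
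\begin{equation}\label{eq:marginal}
\mathbb P\big(L(n-m)=h\big)\le C\,m^{-d-k/2}\,V(h)^2\,e^{-|h|^2/(Cm)}.
\end{equation}
Given the midpoints, $L$ and $R$ are independent copies of a Markov chain. Each allowed trajectory from $h$ at time $n-m$ to $h'$ at time $n-m'$ has conditional probability $\st_{m'}(h')/\st_m(h)$.

\subsection{Encoding the folded paths}

We use a form of the $q$-wedges of Kashiwara, Miwa and Stern~\cite{KMS}. The idea of absorbing the weights of a contact into a quadratic reordering rule appears in Povolotsky~\cite{Pov}.

Every solution of~\eqref{eq:cond} can be written as $a=1+\sigma\tau$, $b=1+\sigma^2$, $c=1+\tau^2$. Our formulas are identities between rational functions of $\sigma$ and $\tau$, so in proving them we assume that $0<\tau<\sigma$ are sufficiently small. Let
$$q=b/c,\qquad \kappa=1/(b-c),\qquad \ell(x)=\sigma x+\tau,\qquad \lb(x)=\tau x+\sigma.$$
Write $X=\ell(x)/\lb(x)$ and $Y=\ell(y)/\lb(y)$. For $r=0,1,2$, define
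\begin{align*}
P(x,y)&=\kappa\,\lb(x)\lb(y)(qX-Y)=x-y+\ell(x)\lb(y)/c,\\
K_r(x,y)&=\kappa\,\lb(x)\lb(y)(1-q^rXY)=1-xy-\kappa(q^r-1)\ell(x)\ell(y),
\end{align*}
and let $K=cK_1$. In terms of the weights,
\begin{equation}\label{eq:PK}
\begin{aligned}
cP(x,y)&=(b+c-1)x-y+(a-1)(1+xy),\\
K(x,y)&=1-(a-1)(x+y)-(b+c-1)xy.
\end{aligned}
\end{equation}
In particular $K_1(x,y)=-yP(x,1/y)$. Finally, let
$$A(x,y)=\frac{P(x,y)}{x-y}=\frac{qX-Y}{X-Y},\qquad\text{so that}\qquad A(x,1/y)=\frac{K_1(x,y)}{K_0(x,y)}.$$

We work with holomorphic functions $f(\xi_1,\dots,\xi_{2k})$ on the open unit polydisc. The variables are also called $x_1,\dots,x_k,y_1,\dots,y_k$, in this order. Let $s_i$ exchange $\xi_i$ and $\xi_{i+1}$, and let
$$T_if=f-A(\xi_i,\xi_{i+1})(f-s_if).$$
In the variables $\ell(\xi_i)/\lb(\xi_i)$ these are Demazure--Lusztig operators~\cite{Lus}. Thus $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$, and $T_iT_j=T_jT_i$ for $|i-j|>1$. The operator $T_i$ preserves polynomials, is continuous for locally uniform convergence, and commutes with multiplication by $s_i$-invariant functions. Its fixed points are exactly the $s_i$-invariant functions. Since $A(x,y)+A(y,x)=1+q$, the function $(T_i+q)f$ is always $s_i$-invariant.

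\begin{definition}
Let $\omega$ be a word with $k$ letters $L$ and $k$ letters $R$. Sort it into $L^kR^k$ by swaps $RL\to LR$, and apply $T_i$ to $f$ whenever positions $i,i+1$ are swapped. Call the result $T_\omega f$, and let $\br f\omega=\Alt_x\Alt_yT_\omega f$.
\end{definition}

The order of the swaps does not matter, because swaps that are available simultaneously are disjoint. The bracket is linear over symmetric functions of all $2k$ variables.

\begin{lemma}\label{lem:rules}
\begin{enumerate}[(i)]
\item If the displayed letters are in positions $i,i+1$, then $\br f{uRLv}=\br{T_if}{uLRv}$.
\item If $\omega_i=\omega_{i+1}$ and $s_if=f$, then $\br f\omega=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds by definition. For (ii), use induction on the number of swaps needed to sort $\omega$. The sorted case is clear. If $\omega$ has a factor $RL$ disjoint from positions $i,i+1$, apply (i). Otherwise these positions belong to a factor $RLL$ or $RRL$. In the first case, two swaps produce $LLR$ and the function $T_iT_{i-1}f$, which is fixed by $T_{i-1}$ by the braid relation. In the second case they produce $LRR$ and $T_iT_{i+1}f$, which is fixed by $T_{i+1}$.
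\end{proof}

A {\em state} $S$ at time $t$ consists of $k$ particles $L$ at distinct heights and $k$ particles $R$ at distinct heights. A particle at height $h$ has {\em exponent} $(h+n+t)/2$, which we require to be a nonnegative integer. An up-step raises the exponent by one, and a down-step preserves it. List the particles by weakly decreasing exponent $j_1\ge\dots\ge j_{2k}$, with $L$ before $R$ in a tie. If $\omega$ is the resulting word, let $\langle S\rangle=\br{\prod_p\xi_p^{j_p}}{\omega}$. Let
$$E=\prod_{p=1}^{2k}(1+\xi_p),\qquad \Pi=\prod_{p=1}^{2k}\xi_p.$$

\begin{lemma}\label{lem:step}
We have $E\langle S\rangle=\sum_{S'}w(S,S')\langle S'\rangle$, where $S'$ ranges over the states obtained by moving every particle one step, and $w(S,S')$ is the product of the weights $a,b,c$ contributed by the ties of~$S$.
\end{lemma}

\begin{proof}
Expand $E$. For a tie in positions $p,p+1$, use the identity
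$$(1+\xi_p)(1+\xi_{p+1})=a(1+\xi_p\xi_{p+1})+b\,\xi_p+c\,T_p\xi_p,$$
which follows from~\eqref{eq:PK}. By Lemma~\ref{lem:rules}(i), the last term can be replaced by $c\,\xi_p$ if the letters $LR$ are changed to $RL$. We obtain one correctly weighted term for each way of moving the particles, and its exponents are still weakly decreasing. Letters with equal exponents can be permuted freely by Lemma~\ref{lem:rules}(i). So the term vanishes by Lemma~\ref{lem:rules}(ii) if two equal letters have the same exponent, and otherwise it is $w(S,S')\langle S'\rangle$.
\end{proof}

\subsection{The sum over the midpoints}

Let $\Theta_k$ be the sum of $\langle S\rangle$ over all states in which the particles $L$ and $R$ occupy the same heights. Thus $\Theta_k=\br{f_k}{(LR)^k}$, where
\begin{equation}\label{eq:fk}
f_k=\sum_{j_1>\dots>j_k\ge0}\ \prod_{i=1}^k(\xi_{2i-1}\xi_{2i})^{j_i}=\frac1{1-\Pi}\prod_{i=1}^{k-1}\frac{\xi_1\cdots\xi_{2i}}{1-\xi_1\cdots\xi_{2i}}.
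\end{equation}

\begin{lemma}\label{lem:mid}
We have
$$\Theta_k=\det\left(\frac1{1-x_iy_j}\right)_{1\le i,j\le k}\ \prod_{i<j}\frac{K_1(x_i,x_j)}{K_0(x_i,x_j)}.$$
\end{lemma}

\begin{proof}
Call the right-hand side $\Theta'_k$. The case $k=1$ is clear. We use induction, comparing the two sides as functions of $y_1$ for generic values of the other variables.

By~\eqref{eq:fk}, $(1-\Pi)f_k=\xi_1\cdots\xi_{2k-2}f_{k-1}$. Sorting the first $2k-2$ letters and using Lemma~\ref{lem:rules},
$$(1-\Pi)\Theta_k=\frac{1}{(k-1)!^2}\br{\xi_1\cdots\xi_{2k-2}\Theta_{k-1}}{L^{k-1}R^{k-1}LR}.$$
By induction, the function in this bracket is a polynomial of degree at most $2k-1$ in each variable, divided by the symmetric function $\prod_{p<r\le 2k}(1-\xi_p\xi_r)$. Each $T_i$ preserves this form, because $P$ has degree one in each variable. Therefore $(1-\Pi)\Theta_k$ is bounded as $y_1\to\infty$, and its only possible poles are simple ones at $y_1=1/x_i$ and at $y_1=1/y_j$ with $j>1$. The same is true of $(1-\Pi)\Theta'_k$.

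To find the residues, return to $\br{f_k}{(LR)^k}$. The only denominator in~\eqref{eq:fk} that involves just two variables is $1-\xi_1\xi_2$, and
$$(1-\xi_1\xi_2)f_k\big|_{\xi_1\xi_2=1}=f_{k-1}(\xi_3,\dots,\xi_{2k}).$$
Sort the last $2k-2$ letters first, and finish by applying $T_k\cdots T_2$. Expand each $T_i$ as $(1-A)+As_i$. The first argument of $f_k$ is always one of the $x_i$, so there is no pole at $y_1=1/y_j$. The first two arguments are $x_1,y_1$ only when we choose the term $s_k\cdots s_2$ of $T_k\cdots T_2$, whose coefficient is $\prod_{i\ge2}A(x_i,y_1)$, and then permutations fixing $x_1$ and $y_1$. Hence
$$(1-x_1y_1)\Theta_k\big|_{y_1=1/x_1}=\Theta_{k-1}(x_2,\dots,x_k;y_2,\dots,y_k)\prod_{i\ge2}\frac{K_1(x_i,x_1)}{K_0(x_i,x_1)},$$
which is also the value for $\Theta'_k$. By antisymmetry in $x$, the function $(1-\Pi)(\Theta_k-\Theta'_k)$ has no poles in $y_1$, so it does not depend on $y_1$. Being antisymmetric in $y_1$ and $y_2$, it is zero.
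\end{proof}

\subsection{Extracting the endpoints}

The endpoints will be selected by nested contour integrals, in the spirit of~\cite{BBC}.

\begin{definition}\label{def:adm}
A rational function $J(x;y)$, antisymmetric in $x$ and in $y$, is {\em admissible} if:
\begin{enumerate}[(a)]
\item $J$ is holomorphic where $|x_i|\le1/4$ and $1/2\le|y_j|\le1$ for all $i,j$;
\item $\tilde J=J\prod_iA(x_i,y_1)$ remains holomorphic when $1/4\le|y_1|\le1/2$ is also allowed, and its antisymmetrization in the $k+1$ variables $x_1,\dots,x_k,y_1$ is zero.
\end{enumerate}
For such $J$, let $\varphi_n(F)=\oint FJ\,\Pi^{-n-k}\,dx\,dy$, taken over $|x_i|=1/4$ and $|y_j|=1/2$.
\end{definition}

\begin{lemma}\label{lem:vanish}
Let $J$ be admissible and let $f$ be a polynomial. Then $\varphi_n\br f\omega=0$ for every $\omega$ in each of the following cases:
\begin{enumerate}[(i)]
\item $f$ is divisible by $\xi_1^{n+k}$;
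\item $f=f_0(\xi_1,\dots,\xi_{2k-1})\,g(\xi_{2k})$, where $\oint g(y_k)J\,y_k^{-n-k}\,dy_k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By antisymmetry, $\varphi_n\br f\omega=k!^2\varphi_n(T_\omega f)$. If $\omega$ begins with $L$, then $T_\omega$ does not involve $\xi_1$, and in case (i) the integrand is holomorphic on $|x_1|\le1/4$. If $\omega$ ends with $R$, then $T_\omega$ does not involve $\xi_{2k}$, and case (ii) is immediate.

For the other words we use an identity, which expresses invariance under $U_q(\mathfrak{sl}_2)$. Let $\omega$ now have $k+1$ letters $L$ and $k-1$ letters $R$. Let $\omega^{(p)}$ be obtained by changing $\omega_p=L$ to $R$, and let $r(p)$ count the letters $R$ before position $p$. We claim that, for every polynomial $f$,
\begin{equation}\label{eq:inv}
\sum_{p:\,\omega_p=L}(-1)^{p}q^{r(p)}\,\varphi_n\br f{\omega^{(p)}}=0.
\end{equation}
Replacing $(f,uRLv)$ by $(T_if,uLRv)$ changes the left-hand side by a multiple of $\varphi_n\br{(T_i+q)f}{uRRv}$, which is zero. So we may take $\omega=L^{k+1}R^{k-1}$. The left-hand side is then a multiple of $\varphi_n(\Alt_xGf)$, where
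$$G=\sum_{p=1}^{k+1}(-1)^{k+1-p}\,T_kT_{k-1}\cdots T_p.$$
Recall the standard formula
$$\mathcal A_m:=\sum_{w\in S_m}\sgn(w)T_w=\prod_{i<j\le m}A(\xi_i,\xi_j)\cdot\Alt_{\xi_1,\dots,\xi_m}.$$
(The operator $\mathcal A_m$ has each $1-T_i$ as a right factor, so it is a rational function times $\Alt$. That function is read off from the coefficient of the longest permutation.) Since $\mathcal A_{k+1}=\mathcal A_kG$, we get
$$\Alt_xGf=\prod_iA(x_i,y_1)\cdot\Alt_{x_1,\dots,x_k,y_1}f.$$
By condition (b), we can move the contour of $y_1$ to $|y_1|=1/4$, and the integral then vanishes upon symmetrizing. This proves~\eqref{eq:inv}.

In case (i), apply~\eqref{eq:inv} to a word $Lu$. One term involves $Ru$, and all the others involve words beginning with $L$, so the claim follows. In case (ii), apply~\eqref{eq:inv} to all the words $uL$. The terms with $p=2k$ vanish, leaving a square homogeneous linear system for the numbers $\varphi_n\br f{u'L}$. At $q=1$, up to signs of rows and columns, its matrix is the inclusion matrix between the $k$-subsets and the $(k-1)$-subsets of a $(2k-1)$-set. This matrix is invertible \cite[Ch.~4]{Sta}, so the system has only the zero solution for $q$ near~$1$.
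\end{proof}

\section{Symmetry of watermelons without a wall}\label{sec:free}

Let $B(z)=(1-\sqrt{1-4z})/2$, and let
$$H(z,z')=\frac1{1-a\big(B(z)+B(z')\big)-(b+c-2a)B(z)B(z')}.$$

\begin{theorem}\label{thm:free}
If $(a-1)^2=(b-1)(c-1)$, then for all $k\ge1$ and $n\ge0$,
$$Z_n=[z_1^{n+k-1}z_2^{n+k-2}\cdots z_k^{n}]\ \prod_{i<j}\big(B(z_i)-B(z_j)\big)\prod_{i\le j}H(z_i,z_j).$$
\end{theorem}

For $k=1$ the generating function is $H(z,z)$, which becomes~\eqref{eq:Eli} when $a=s$ and $b+c=2$. In the proof we use $\chi(x)=2+x+1/x$ and the substitution $z=1/\chi(x)$, $z'=1/\chi(y)$, under which
\begin{equation}\label{eq:subst}
B(z)=\frac x{1+x},\qquad \frac{dz}z=\frac{1-x}{1+x}\,\frac{dx}x,\qquad H(z,z')=\frac{(1+x)(1+y)}{K(x,y)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Take
$$J=\frac{\Delta(x)\Delta(y)}{\prod_{i,j}A(x_i,y_j)}.$$
For $|x|\le1/4$, the only zero of $P(x,\cdot)$ is close to $x$, so the holomorphy conditions in Definition~\ref{def:adm} hold. Up to a factor symmetric in $x_1,\dots,x_k,y_1$, the function $\tilde J$ equals $\Delta(x)\prod_{j\ge2}P(y_1,y_j)$. This has degree less than $k$ in each of these $k+1$ variables, so its antisymmetrization vanishes. Thus $J$ is admissible.

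Let $I_n=\varphi_n(E^n\Theta_k)$. By Lemma~\ref{lem:step}, this is the weighted sum of $\varphi_n\langle S\rangle$ over all pairs $(L,R)$ of families of disjoint paths with common starting heights at least $-n$, where $S$ is the state at time $n$. Lemma~\ref{lem:vanish}(ii) applies to $g(y)=y^j$ for $j<n$, since the integrand has no poles in $|y_k|\ge1/2$ and is $O(y_k^{-2})$ at infinity. Together with Lemma~\ref{lem:vanish}(i), this shows that $\varphi_n\langle S\rangle=0$ unless all exponents lie in $[n,n+k-1]$. The only such state has both families at heights $0,2,\dots,2k-2$, and for it $\varphi_n\langle S\rangle$ does not depend on $n$. Hence $I_n=Z_nI_0$.

Now use Lemma~\ref{lem:mid}. The $k!$ terms of the determinant contribute equally, so we keep the diagonal one. As a function of $y_j$, the integrand is $O(y_j^{-2})$ at infinity, and its only pole outside the contour is $1/x_j$. Taking these residues,
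$$I_n=k!\,\CT\ \Delta(x)\Delta(1/x)\prod_i\chi(x_i)^n\prod_{i\le j}\frac{K_0(x_i,x_j)}{K_1(x_i,x_j)}.$$
Since $\Delta(x)\Delta(1/x)$ is homogeneous of degree zero with constant term $k!$, we have $I_0=k!^2c^{k(k+1)/2}$. Therefore
\begin{equation}\label{eq:CT}
Z_n=\frac1{k!}\CT\ \Delta(x)\Delta(1/x)\prod_i\chi(x_i)^n\prod_{i\le j}\frac{1-x_ix_j}{K(x_i,x_j)}.
\end{equation}
Apply~\eqref{eq:subst}, noting that $\Delta(1/x)\prod_{i<j}(1-x_ix_j)=\Delta(1/z)$. This gives
$$Z_n=\frac1{k!}\CT\ (z_1\cdots z_k)^{-n}\,\Delta(1/z)\,\Delta(B(z))\prod_{i\le j}H(z_i,z_j),$$
and the $k!$ terms of $\Delta(1/z)$ again contribute equally.
\end{proof}

\section{Symmetry of watermelons with a wall}\label{sec:wall}

With the wall, the same series $H$ appears, now inside a determinant.

\begin{theorem}\label{thm:wall}
Suppose that $(a-1)^2=(b-1)(c-1)$ and $abc\ne0$. Define $M_{i,j}$ by
$$\sum_{i,j\ge0}M_{i,j}\,z^i z'^j=\frac{a\,H(z,z')}{a+(b+c-2a)B(z)}.$$
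Then, for all $k\ge1$ and $n\ge0$,
$$Z_n^+=(bc)^{-\binom k2}\det\big(M_{\lfloor n/2\rfloor+i,\ \lceil n/2\rceil+j}\big)_{0\le i,j<k}.$$
\end{theorem}

We first construct the integrand. Let $Q=PK_1$ and $\Delta^+(x)=\prod_i(1-x_i)\prod_{i<j}(x_i-x_j)(1-x_ix_j)$, and set
$$J^+=\Delta^+(x)\Delta^+(y)\prod_{i<j}\frac{K_2(x_i,x_j)}{K_1(x_i,x_j)}\prod_{i,j}\frac{(x_i-y_j)(1-x_iy_j)}{Q(x_i,y_j)}.$$
This function is modelled on the half-space integrand of~\cite{BBC} and on the factorized component of Di Francesco's solution of the boundary $q$KZ equation~\cite{DF}.

Write $\theta=\ell\,\lb$, $\mu(x)=qX+1/(qX)$ and $\nu(y)=Y+1/Y$. Let $\doteq$ denote equality up to a nonzero factor depending only on $\sigma,\tau,k$. The definitions give
\begin{equation}\label{eq:factor}
\begin{aligned}
Q(x,y)&\doteq\theta(x)\theta(y)\big(\mu(x)-\nu(y)\big),\\
(x-x')K_2(x,x')&\doteq\theta(x)\theta(x')\big(\mu(x)-\mu(x')\big),\\
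(y-y')K_0(y,y')&\doteq\theta(y)\theta(y')\big(\nu(y)-\nu(y')\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:Jplus}
The function $J^+$ is admissible. The hypothesis of Lemma~\ref{lem:vanish}(ii) holds for every polynomial $g$ with $y^{2n-1}g(1/y)=g(y)$.
\end{lemma}

\begin{proof}
The holomorphy conditions hold because $P$ and $K_1$ are close to $x-y$ and $1-xy$. Up to a factor symmetric in $x_1,\dots,x_k,y_1$, the function $J^+\prod_iA(x_i,y_1)$ equals
$$\prod_{i<j}(x_i-x_j)K_2(x_i,x_j)\prod_{j\ge2}Q(y_1,y_j).$$
By~\eqref{eq:factor}, in each of these $k+1$ variables it lies in the span of the $k$ functions $\theta^{k-1}\mu^r$ with $0\le r<k$. So its antisymmetrization vanishes.

Since $Q(x,1/y)=Q(x,y)/y^2$, the substitution $y_k\mapsto1/y_k$ multiplies $J^+$ by $-y_k^{1-2k}$. It therefore changes the sign of $g(y_k)J^+y_k^{1-n-k}$, whose integral against $dy_k/y_k$ over the unit circle must be zero.
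\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Let $p=\lfloor n/2\rfloor$, $m=\lceil n/2\rceil$ and $\epsilon=m-p$. A height at time $0$ is nonnegative exactly when its exponent is at least $m$. Using $J^+$, let $I_n=\varphi_n(E^n\Pi^m\Theta_k)$, and apply Lemma~\ref{lem:step} one step at a time.

Suppose that height $-1$ is first reached at time $t$, in a state $S$. In the bracket $E^{n-t}\langle S\rangle$, the last variable appears through $g(y)=y^{(n+t-1)/2}(1+y)^{n-t}$. By Lemmas~\ref{lem:Jplus} and~\ref{lem:vanish}(ii), this term contributes nothing. All other terms have exponents at least $n$ at time $n$, and Lemma~\ref{lem:vanish}(i) leaves only the watermelons. As before, $I_n=Z_n^+I_0$.

Next we evaluate $I_n$. By Cauchy's determinant formula and~\eqref{eq:factor},
$$\det\left(\frac1{1-x_iy_j}\right)=\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(1-x_iy_j)},$$
$$\det\left(\frac1{Q(x_i,y_j)}\right)\doteq\frac{\prod_{i<j}(x_i-x_j)K_2(x_i,x_j)(y_i-y_j)K_0(y_i,y_j)}{\prod_{i,j}Q(x_i,y_j)}.$$
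Combining these with Lemma~\ref{lem:mid},
$$I_n\doteq\oint\Delta(\xi_1,\dots,\xi_{2k})\det\left(\frac1{Q(x_i,y_j)}\right)\prod_{r=1}^{2k}(1+\xi_r)^n(1-\xi_r)\,\xi_r^{1-p-k}\,\frac{d\xi_r}{\xi_r}.$$
Move the contours of the $y_j$ to the unit circle. Leaving aside the Vandermonde determinant and the measure, the substitution $y_j\mapsto1/y_j$ multiplies the integrand by $-y_j^{2k-1-\epsilon}$. So in each row of the Vandermonde determinant that belongs to some $y_j$, we may apply the linear map
$$y^r\mapsto\tfrac12\big(y^r-y^{2k-1-\epsilon-r}\big),\qquad 0\le r<2k.$$
Its kernel has basis $\alpha_i(y)=y^{k-1}(1+y)^{1-\epsilon}\chi(y)^i$, and its image has basis $\beta_i(y)=y^{k-1-\epsilon}(1-y)(1+y)^\epsilon\chi(y)^i$, where $0\le i<k$. After column operations the determinant is block triangular. It equals $\det(\alpha_i(x_j))\det(\beta_i(y_j))$ times a nonzero number $\gamma_\epsilon$ depending only on $k$ and $\epsilon$. Expanding the three determinants gives $I_n\doteq\gamma_\epsilon\det(N_{p+i,m+j})$, where
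$$N_{i,j}=\oint\chi(x)^i\chi(y)^j\,\frac{(1-x^2)(1-y)^2}{Q(x,y)}\,\frac{dx\,dy}{xy}.$$

By~\eqref{eq:PK}, $cP+K=(1-y)(a+(b+c-a)x)$, and so
$$\frac{(1-y)^2}{Q(x,y)}=\frac{c^2}{a+(b+c-a)x}\left(\frac{1-y}{K(x,y)}+\frac{1-1/y}{K(x,1/y)}\right).$$
The two terms contribute equally to the integral. Hence $N_{i,j}=(2c^2/a)M_{i,j}$, because~\eqref{eq:subst} gives
\begin{equation}\label{eq:M}
M_{i,j}=\CT\ \chi(x)^i\chi(y)^j\,\frac{a(1+x)}{a+(b+c-a)x}\,\frac{(1-x)(1-y)}{K(x,y)}.
\end{equation}

It remains to find the constants. Condition~\eqref{eq:cond} says that $b+c-2a=bc-a^2$, so
$$H(z,z')=\sum_{r\ge0}(bc)^r\frac{B(z)^r}{(1-aB(z))^{r+1}}\,\frac{B(z')^r}{(1-aB(z'))^{r+1}}.$$
This factors $(M_{i,j})$ as a diagonal matrix with entries $(bc)^r$ between a lower and an upper unitriangular matrix. Thus $\det(M_{i,j})_{0\le i,j<k}=(bc)^{\binom k2}$, and $I_0\neq0$. The theorem follows, up to the factor $\gamma_1/\gamma_0$ when $n$ is odd. To determine it, take $n=1$ and let $\sigma,\tau\to0$. Then $Z_1^+\to1$ and $H(z,z')\to(B(z)-B(z'))/(z-z')$, so $M_{i,j}$ tends to the Catalan number $C_{i+j}$. Since $\det(C_{i+j+1})=1$, the factor is~$1$.
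\end{proof}

For $a=b=c=v$, the entries $M_{i,j}$ are the coefficients of $1/(1-vB(z)-vB(z'))$. Some values appear in Table~\ref{tab}. Taking $k=1$, $a=sv$ and $b+c=2v$, we get the coefficients of the two series for Dyck paths that \cite[Sec.~6]{Eli} describes by functional equations.

\begin{corollary}\label{cor:Dyck}
The sum of $s^{\ds}v^{\sv}$ over Dyck paths of semilength $n$ equals
$$[x^{\lfloor n/2\rfloor}y^{\lceil n/2\rceil}]\ \frac{s}{\big(s+2(1-s)B(x)\big)\big(1-sv(B(x)+B(y))-2v(1-s)B(x)B(y)\big)}.$$
\end{corollary}

\begin{table}[htb]
\centering
\begin{tabular}{c||l|l}
$n$ & $k=1$ & $k=2$\\ \hline\hline
1 & $v$ & $v^2$\\
2 & $2v^2$ & $3v^4$\\
3 & $2v^2+3v^3$ & $8v^5+6v^6$\\
4 & $2v^2+6v^3+6v^4$ & $24v^6+40v^7+20v^8$
\end{tabular}
\caption{The polynomials $\sum_{W\in\W_n^+}v^{\sv(W)}$.}\label{tab}
\end{table}

\section{Limiting distributions}\label{sec:limit}

For $\beta\in\{1,2\}$, let $\Lambda_\beta=r_1+\dots+r_k$, where $0<r_1<\dots<r_k$ have joint density proportional to
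$$\Big(\prod_ir_i\prod_{i<j}(r_j^2-r_i^2)\Big)^{\beta}e^{-(r_1^2+\dots+r_k^2)}.$$
Thus $\Lambda_1$ is the sum of the singular values of a $k\times(k+1)$ matrix with independent real centered Gaussian entries of variance $1/2$. Likewise, $\Lambda_2$ is half the sum of the singular values of an antisymmetric matrix of size $2k+1$ with such entries above the diagonal.

Elizalde~\cite[Sec.~8]{Eli} draws non-crossing paths with common endpoints, which amounts to lowering $W_i$ by $2i-2$. In that drawing, let $\ds^\circ(W)$ count the steps in the left half of any of the paths whose mirror image is a step of any of the paths.

\begin{theorem}\label{thm:limit}
Let $W$ be uniformly random in $\W_n$ (and $\beta=1$) or in $\W_n^+$ (and $\beta=2$). For every $k\ge1$, each of
$$\frac{\ds(W)}{\sqrt n},\qquad\frac{\sv(W)}{2\sqrt n},\qquad\frac{\ds^\circ(W)}{\sqrt n}$$
converges in distribution to $\Lambda_\beta$. For the first two, all moments converge.
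\end{theorem}

For $k=1$ without the wall, we recover the Rayleigh density $2xe^{-x^2}$ of~\cite{Eli}. For $k=2$ without the wall, the density is $x(x^2-2)e^{-x^2/2}+2xe^{-x^2}$. For Dyck paths it is the Maxwell density $\frac4{\sqrt\pi}x^2e^{-x^2}$, so the degree of symmetry has mean $\sim2\sqrt{n/\pi}$ and variance $\sim(\frac32-\frac4\pi)n$.

\begin{lemma}\label{lem:mgf}
For every real $\lambda$, we have $\E\,e^{\lambda\sv/\sqrt n}\to\E\,e^{2\lambda\Lambda_\beta}$.
\end{lemma}

\begin{proof}
Take $a=b=c=v=e^{\lambda/\sqrt n}$, so that $K(x,y)=1-xy-(v-1)(x+y+2xy)$. Let $u_0=10|\lambda|+1$. For large $n$ and $|x|,|y|\le e^{-u_0/\sqrt n}$, we have $|K(x,y)|\ge|1-xy|/2\ge1/(2\sqrt n)$. We can therefore compute constant terms on the circles $x=e^{-u/\sqrt n}$, $y=e^{-u'/\sqrt n}$, where $u$ and $u'$ have real part $u_0$ and imaginary part in $[-\pi\sqrt n,\pi\sqrt n]$. There,
$$\sqrt n\,K(x,y)\to u+u'-4\lambda,\qquad(\chi(x)/4)^n=\cosh^{2n}\frac u{2\sqrt n}\to e^{u^2/4}.$$
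The identity $|\cosh(s+it)|^2=1+\sinh^2s-\sin^2t$ bounds the last quantity by a Gaussian function of $\operatorname{Im}u$, uniformly in $n$. After rescaling, all other factors below are polynomially bounded, so dominated convergence applies. We omit nonzero constants that do not depend on $\lambda$.

By~\eqref{eq:CT}, $n^{d+k/2}4^{-kn}Z_n$ tends to
$$\int e^{\sum u_i^2/4}\,\det(u_i^{2j-1})\,\frac{\Delta(u)}{\prod_{i\le j}(u_i+u_j-4\lambda)}\,du.$$
We use de Bruijn's integral~\cite{dB}, valid for $\operatorname{Re}w_i>0$,
$$\int_{0<r_1<\dots<r_k}\det(e^{-w_ir_j})\,dr=\prod_i\frac1{w_i}\prod_{i<j}\frac{w_i-w_j}{w_i+w_j},$$
with $w_i=u_i-2\lambda$. The integral $\int u^{2j-1}e^{u^2/4-ur}du$ is $e^{-r^2}$ times an odd polynomial in $r$ of degree exactly $2j-1$. Integrating over $u$ first, the limit becomes
$$\int_{0<r_1<\dots<r_k}e^{2\lambda\sum r_i}\det(r_i^{2j-1})\,e^{-\sum r_i^2}\,dr.$$
Dividing by the case $\lambda=0$ proves the lemma for $\beta=1$.

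With the wall, Theorem~\ref{thm:wall} and~\eqref{eq:M} show that $k!^2v^{k(k-1)}Z_n^+$ equals
$$\CT\ \Delta(\chi(x))\Delta(\chi(y))\det\left(\frac1{K(x_i,y_j)}\right)\prod_i(1-x_i)(1-y_i)\chi(x_i)^{\lfloor n/2\rfloor}\chi(y_i)^{\lceil n/2\rceil}.$$
So $n^{d+k/2}4^{-kn}Z_n^+$ tends to
$$\int e^{\sum(u_i^2+u_i'^2)/8}\det(u_i^{2j-1})\det(u_i'^{\,2j-1})\det\left(\frac1{u_i+u'_j-4\lambda}\right)du\,du'.$$
The last determinant is $\int_{0<r_1<\dots<r_k}e^{4\lambda\sum r_i}\det(e^{-u_ir_j})\det(e^{-u'_ir_j})\,dr$. Integrating over $u$ and $u'$ gives
$$\int_{0<r_1<\dots<r_k}e^{4\lambda\sum r_i}\det(r_i^{2j-1})^2\,e^{-4\sum r_i^2}\,dr.$$
Replace $r_i$ by $r_i/2$, and divide by the case $\lambda=0$.
\end{proof}

To pass from vertices to steps we count level crossings. A related argument, based on a discrete Tanaka formula, is used in~\cite{CN}.

\begin{lemma}\label{lem:half}
Both $\E|\ds-\sv/2|$ and $\E|\ds^\circ-\sv/2|$ are $o(\sqrt n)$.
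\end{lemma}

\begin{proof}
Fix a large number $\Gamma>2k$. Call the time $t=n-m$ {\em good} if both $h=L(t)$ and $h=R(t)$ satisfy $h_{i+1}-h_i\ge\Gamma$ and $|h_i|+k\le m/\Gamma$ for all $i$, and also $h_1\ge\Gamma$ when there is a wall. By~\eqref{eq:stars}, at a good time each of the $4^k$ moves of $(L,R)$ has conditional probability $4^{-k}(1+O(1/\Gamma))$.

By~\eqref{eq:marginal}, the time $n-m$ is bad with probability $O_\Gamma(m^{-3/2})$. Indeed, bounding one linear factor of $V$ by a constant saves a factor $m$ in $V^2$ and a factor $\sqrt m$ in the summation, while heights of order $m$ are exponentially unlikely. So the expected number of bad times is $O_\Gamma(1)$.

Fix $i,j$, and let $D_t=(L_i(t)-R_j(t))/2$. For an integer $r$, let $N^r$ count the times $t<n$ with $D_t=r$. Write $N^r=N^r_++N^r_-+N^r_0$ according to the next increment of $D$. At good times, these increments have probabilities $\frac14,\frac14,\frac12$ up to $O(1/\Gamma)$. Upcrossings and downcrossings alternate, so
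\begin{equation}\label{eq:cross}
|N_+^r-N_-^{r+1}|\le1.
\end{equation}
By Lemma~\ref{lem:mgf}, $\E N^0\le\E\sv=O(\sqrt n)$. Taking expectations in~\eqref{eq:cross}, with one fixed large $\Gamma$, gives $\E N^r=O(\sqrt n)$ for every fixed $r$.

The difference between $N_\pm^r$ and the sum of the corresponding conditional probabilities is the final value of a martingale, with variance at most $\E N^r$. Hence
$$\E|N^r_\pm-N^r/4|=O(n^{1/4})+O(\sqrt n/\Gamma)+O_\Gamma(1).$$
As $\Gamma$ is arbitrary, this is $o(\sqrt n)$. With~\eqref{eq:cross}, it follows that $\E|N_0^r-N^0/2|=o(\sqrt n)$ for every fixed~$r$.

Now sum over $i$ and $j$. The sums of $N^0$ and $N_0^0$ are $\sv$ and $\ds$. The sum of $N_0^{i-j}$ is $\ds^\circ$, except that it counts a step repeatedly if its mirror image lies on several of the lowered paths. This happens only at bad times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
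Lemma~\ref{lem:mgf} gives the statements about $\sv$, and Lemma~\ref{lem:half} transfers the convergence in distribution. The moments of $\ds/\sqrt n$ converge by uniform integrability, since $\ds\le\sv$.
\end{proof}

\section{D-finiteness and the condition on the weights}\label{sec:nature}

A power series in several variables is {\em D-finite} if its partial derivatives span a finite-dimensional space over the rational functions. Algebraic series are D-finite, and the property is preserved by sums, products, derivatives, diagonals and well-defined algebraic substitutions~\cite{Lip}.

\begin{theorem}\label{thm:nature}
Let $\mathcal Z$ be either $\sum_nZ_nz^n$ or $\sum_nZ_n^+z^n$.
\begin{enumerate}[(i)]
\item For every $k\ge1$, the restriction of $\mathcal Z$ to the weights satisfying~\eqref{eq:cond} is D-finite in the variables $a,\ b+c,\ z$.
\item For every $k\ge2$, the series $\mathcal Z$ in the independent variables $a,b,c,z$ is not D-finite.
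\end{enumerate}
\end{theorem}

For part (ii) we decompose the folded picture into loops. Erase the steps common to $L$ and $R$. At a common point, either zero or two incoming steps remain, and likewise for outgoing steps. Join two incoming steps to form a {\em merge}, and two outgoing steps to form a {\em split}. The remaining steps now form closed loops, which become simple and disjoint once merges are pulled slightly away from splits. There are $\ud+\du$ splits, and each loop has at least one. If there are $l$ loops, let
$$g(W)=\big(\ud(W)+\du(W)-l\big)/2\ge0.$$

\begin{lemma}\label{lem:loops}
The number $g(W)$ is an integer. For $(a,b,c)=(1,1+\epsilon,1-\epsilon)$, the sums $Z_n$ and $Z_n^+$ equal $\sum_W(1-\epsilon^2)^{g(W)}$, taken over $\W_n$ and $\W_n^+$ respectively.
\end{lemma}

\begin{proof}
Give a split or merge the sign $+1$ if its $L$ step is the upper one, and $-1$ otherwise. Orient $L$ forward in time and $R$ backward. The signs then record clockwise and counterclockwise half-turns, so they add up to $\pm2$ on each loop.

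The number of pairs $(i,j)$ with $R_j>L_i$ increases by one at a negative split and decreases by one at a negative merge. It is the same at times $0$ and $n$. As there are equally many splits and merges, their signs have the same sum. Consequently, $\ud-\du$ is a sum of one term $\pm1$ for each loop, and in particular $g$ is an integer.

Exchanging the labels $L$ and $R$ on one loop gives another watermelon with the same loops, and it reverses the corresponding term. The $2^l$ watermelons related by such exchanges have total weight $(bc)^{g}(b+c)^l=2^l(1-\epsilon^2)^g$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $k\ge2$. For a uniformly random watermelon of either kind, $\E g^r\asymp(\log n)^r$ for each fixed $r\ge1$.
\end{lemma}

\begin{proof}
A {\em switch} of $L_i$ is a pair of consecutive meetings of $L_i$ with the family $R$ in which it meets different paths. Define switches of $R_j$ symmetrically, and let $\sw$ be the total number of switches. A split lies on a loop with at least two splits exactly when one or two switches begin at it, and every switch begins at a split. It follows that $\sw/8\le g\le\sw/2$.

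For the upper bound, fix the midpoints and run the $2k$ paths as independent simple random walks. Suppose that $L_i$ and $R_j$ are at the same point at a stopping time. Their futures are exchangeable. So the conditional probability that $L_i$ meets one of the other paths of $R$ strictly before $R_j$ does is at most $1/2$. Iterating, the probability that $L_i$ has $m$ switches while the paths of $R$ stay disjoint is at most $2^{-m}$. There are at most $(n+k)^k$ choices of midpoints. By~\eqref{eq:count}, a random watermelon therefore satisfies $\mathbb P(\sw\ge2km)\le n^{O(1)}2^{-m}$. Hence $\E g^r=O((\log n)^r)$.

For the lower bound, let $m$ be large with $3m\le n$. Let $\mathcal K_\eta$ be the set of vectors with entries in $[-1/\eta,1/\eta]$ and consecutive differences at least $\eta$, with first entry at least $\eta$ when there is a wall. By~\eqref{eq:marginal}, for a small fixed $\eta$ we have $L(n-3m)\in\sqrt m\,\mathcal K_\eta$ with probability at least $1/2$. Given the midpoints, $L$ and $R$ are independent and identically distributed, so this holds for both with probability at least $1/4$.

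Condition on such heights. By~\eqref{eq:stars} and Stirling's formula, each allowed continuation up to time $n-m$ that ends in $\sqrt m\,\mathcal K_{\eta/2}$ has probability at least a positive constant times its probability for independent simple walks. By Donsker's theorem, such walks stay within $\eta\sqrt m/10$ of prescribed piecewise linear curves in $\sqrt m\,\mathcal K_\eta$, with one break at time $n-2m$, with probability bounded away from zero. Thus, with probability bounded away from zero,
$$L_k(n-2m)>R_k(n-2m)\qquad\text{and}\qquad L_k(n-m)<R_{k-1}(n-m).$$
On this event $L_k$ meets both $R_k$ and $R_{k-1}$ between these times, so it has a switch there. Letting $m$ range over powers of $4$ shows that $\E g$ is at least a positive constant times $\log n$. Finally, $\E g^r\ge(\E g)^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nature}]
(i) Theorem~\ref{thm:free} expresses the first series as a shifted diagonal of an algebraic series. In Theorem~\ref{thm:wall}, the $M_{i,j}$ are the coefficients of an algebraic power series in $z,z',a$ and $(b+c)/a$. For each parity of $n$, expanding the determinant gives a finite sum of Hadamard products of shifted diagonals of that series. Hadamard products are diagonals of products, and the prefactor is rational and independent of $n$.

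(ii) Suppose that $\mathcal Z$ is D-finite. Substitute $(a,b,c)=(1,1+\epsilon,1-\epsilon)$ and apply $(z\,\partial_z)^p$, where $\alpha=p-d-k/2>0$. The result is D-finite, so it satisfies a nontrivial linear differential equation in $\epsilon$ with coefficients in $\mathbb C[\epsilon,z]$. Its coefficients in powers of $\epsilon$ then satisfy a linear recurrence over $\mathbb C(z)$, whose leading coefficient vanishes for only finitely many indices. So they span a finite-dimensional space over $\mathbb C(z)$.

By Lemma~\ref{lem:loops}, the coefficient of $\epsilon^{2r}$ is, up to sign, $G_r(z)=\sum_nn^pz^n\sum_W\binom{g(W)}r$. By Lemma~\ref{lem:log} and~\eqref{eq:count}, $[z^n]G_r\asymp4^{kn}n^\alpha(\log n)^r$. Therefore
$$G_r\big(4^{-k}(1-t)\big)\asymp t^{-\alpha-1}\big(\log(1/t)\big)^r\qquad(t\to0^+).$$
In a nontrivial linear relation among the $G_r$ with polynomial coefficients, the nonzero terms would have pairwise different orders of magnitude, which is impossible. So the $G_r$ are linearly independent over $\mathbb C(z)$, a contradiction.
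\end{proof}

For $k=1$, part (i) covers Dyck paths counted by degree of symmetry. That series is not algebraic: by Theorem~\ref{thm:limit}, its derivative at $s=1$ has coefficients asymptotic to $\frac2\pi4^n/n$, and a negative integer power of $n$ cannot occur in such an estimate for an algebraic series \cite[Thm.~D]{Fla}. This gives the qualitative part of \cite[Conj.~6.2]{Eli}. We do not address the order and degree predicted there.

\section{Further research}\label{sec:open}

For $k\ge2$, the weights $(a,b,c)=(s,1,1)$, which record $\ds$ alone, satisfy~\eqref{eq:cond} only at $s=1$, and the reduction to $b+c$ is no longer available. For instance, when $k=2$ we have $Z_2=10a^4+4a^2(b+c)+bc(b+c)$. Theorem~\ref{thm:nature}(ii) rules out a D-finite answer for all weights at once, but it does not decide this specialization.

\begin{problem}
For $k\ge2$, is $\sum_n\sum_{W\in\W_n}s^{\ds(W)}z^n$ D-finite?
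\end{problem}

Elizalde also proposes counting a step only when its mirror image lies on the same path. Our formulas do not distinguish the paths that meet.

\begin{problem}
Find the limit law of the number of steps whose mirror image lies on the same path.
\end{problem}

By~\eqref{eq:stars}, the sum of the midpoint heights of a random element of $\W_n^+$, divided by $\sqrt n$, also converges to $\Lambda_2$.

\begin{problem}
Find a transformation of paths that explains why this sum has the same limit law as the degree of symmetry.
\end{problem}

\end{document}
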